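# Theta-like Decompositions of H-Harmonic Maaß-Jacobi Forms

Claude

*Autonomous unpublished manuscript*

## Arbitrary Lattices and Arbitrary Directions

Westerholt-Raum decomposed Heisenberg harmonic Maaß-Jacobi forms into generalized $\widehat\mu$-functions and meromorphic Jacobi forms, assuming that the directions of harmonicity are lattice vectors that split off orthogonally. We remove this assumption. The index may be any even lattice, and the directions may be any orthogonal set of non-isotropic real vectors, or any basis of any negative definite subspace. A set of directions contributes if and only if it satisfies an explicit condition on the rational hulls of its subsets, and then it contributes through a single vector valued $\widehat\mu$-function. For non-degenerate indices we also treat the larger space cut out by the Casimir equation.

∎ real-analytic Jacobi forms ∎ generalized $\widehat\mu$-functions ∎ generalized error functions

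MSC Primary 11F50. MSC Secondary 11F27, 11F37.

For Jacobi forms of negative index, Zwegers's $\widehat\mu$-function [Zwe02] takes over the role that theta series play in positive index. Bringmann, Raum, and Richter [BRR15] made this precise in one elliptic variable. Up to a meromorphic Jacobi form, every Heisenberg harmonic (H-harmonic) Maaß-Jacobi form of negative index is a combination of $\widehat\mu$-functions with weakly holomorphic coefficients.

When the index is a lattice $L$ of higher rank, Conley and Raum [CR16] showed that a coordinate free notion of H-harmonicity forces holomorphicity in the elliptic variable. Westerholt-Raum [WR15] therefore fixed a set $B\subset L\otimes\mathbb R$ of mutually orthogonal directions. His Theorem 4.2 is a theta-like decomposition under the hypothesis $L=L'\oplus\bigoplus_{b\in B}\mathbb Zb$. His Remark 4.3 points out that singularities obstruct the passage to other lattices, even for rational $B$. Irrational directions, which already occur in Zwegers's indefinite theta series, are not covered.

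Many examples have been constructed since. Generalized error functions [ABMP18; Naz18] complete indefinite theta series in every signature (see also [WR16; FK19]) and Appell functions for general lattices [CM25; CM26]. These works start from a series and complete it. We consider the converse problem of finding all H-harmonic forms, on which we know of no result beyond [WR15].

**H-harmonicity.** Let $B$ be a basis of a non-degenerate subspace $W$ of $V=L\otimes\mathbb R$, and let $(b^*)_{b\in B}$ be the dual basis of $W$. In terms of the Heisenberg raising and lowering operators, we impose
$$
\mathrm R_b\mathrm L_{b^*}\phi=0\quad(b\in B),\qquad \mathrm L_x\phi=0\quad(x\in W^\perp).\tag{0.1}
$$
For orthogonal $B$ this is the condition of [WR15]. The dual basis lets us include the generalized error functions of non-orthogonal vectors, which appear in the completed Appell functions just mentioned.

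**The theta-like decomposition.** For $I\subseteq B$, let $U_I$ be the smallest rational subspace of $V$ containing $I$. We call $I$ *admissible* if

- every $J\subseteq I$ spans a maximal negative definite subspace of $U_J$, and
- the radical of $U_I$ lies in the radical of $V$.

Our main result is Theorem 4.1. Let $L$ be any even lattice, possibly degenerate. Suppose that $B$ is orthogonal, or spans a negative definite space, or is rational. Then
$$
\mathcal M\mathbb J^{\mathrm H[B]}_{k,L}=\bigoplus_{I\subseteq B\text{ admissible}}\Big\langle\widehat\mu^I,\ \mathcal M\mathrm J_{k-m_I/2,\,L_I}(\rho_I^\vee)\Big\rangle .\tag{0.2}
$$
Here $\widehat\mu^I$ is a vector valued function of weight $m_I/2$ that is independent of $k$. Its coefficients are arbitrary vector valued meromorphic Jacobi forms for $L_I=L/(L\cap U_I)$. The summand for $I$ is non-zero whenever $k\equiv\#I\pmod 2$.

**Which directions occur.** For Lorentzian $L$, every negative direction is admissible. For negative definite $L$, only rational directions are. In signature $(n,2)$, a basis of a negative plane is admissible exactly if each of its two vectors is orthogonal to a non-zero lattice vector of non-positive norm. Example 4.3 exhibits a $\widehat\mu$-function for two irrational directions, neither of which carries one by itself.

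**The Casimir equation.** Theorem 4.5 concerns the larger space of forms that satisfy only the Casimir equation, for non-degenerate $L$. The additional forms are sums of products of harmonic weak Maaß forms and indefinite theta series. There are none unless the Witt index of $L\otimes\mathbb Q$ equals the number of negative squares. This extends Theorem 1.1(3) of [BRR15] to lattice indices.

**Method.** As in [BRR15; WR15], we remove the deepest shadow of a form and argue by induction. There are two new ingredients: a vanishing theorem that determines which shadows can occur (Theorem 2.5), and an existence theorem that lifts all of them (Theorem 3.1). We obtain $\widehat\mu^I$ by solving a sequence of $\overline\partial$-equations, and we do not give a closed series for it. A cohomological view of Appell's function goes back to Polishchuk [Pol01].

# 1 Preliminaries

**§1.1 Lattices and frames.** Throughout, $L$ is a free $\mathbb Z$-module of rank $l$ with an integer valued quadratic form $Q$, which may be degenerate. The bilinear form on $V=L\otimes\mathbb R$ satisfies $\langle x,x\rangle=2Q(x)$, and $l_-$ is its number of negative squares. We write $\operatorname{rad}U=U\cap U^\perp$, and $x_Y$ for the orthogonal projection of $x$ to a non-degenerate subspace $Y$.

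A *frame* is a basis $B$ of a non-degenerate subspace $W\subseteq V$. It is *negative* if $W$ is negative definite, and *rational* if each of its vectors is proportional to a lattice vector. For $I\subseteq B$, let $W_I$ be the span of $I$ and $U_I$ its rational hull. Then
$$
W_I^\perp=W^\perp\oplus\operatorname{span}\{b^*:b\notin I\}.\tag{1.1}
$$

**Definition 1.1.** A subset $I\subseteq B$ is *tight* if $W_I$ is a maximal negative definite subspace of $U_I$. It is *admissible* if all its subsets are tight and $\operatorname{rad}U_I\subseteq\operatorname{rad}V$.

For admissible $I$, the lattice $M_I=(L\cap U_I)/(L\cap\operatorname{rad}U_I)$ is non-degenerate. Let $m_I$ be its rank and $\rho_I$ its Weil representation. Define $p_I:V\to M_I\otimes\mathbb R$ by $\langle p_Ix,u\rangle=\langle x,u\rangle$ for $u\in U_I$. Then $p_IL\subseteq M_I^\vee$. We equip $L_I=L/(L\cap U_I)$ with the rational valued form $Q-Q\circ p_I$.

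**§1.2 Jacobi forms.** We write $e(t)=e^{2\pi it}$, $y=\operatorname{Im}\tau$, $z=\alpha\tau+\beta$ with $\alpha,\beta\in V$, and $v=y\alpha$. We use the standard slash action of index $L$, in which translations act by
$$
(\phi|[\lambda,\mu])(\tau,z)=e\big(Q(\lambda)\tau+\langle\lambda,z\rangle\big)\,\phi(\tau,z+\lambda\tau+\mu).
$$
A function is *elliptic* if it is invariant under $[\lambda,\mu]$ for all $\lambda,\mu\in L$. In that case the absolute value of
$$
\widetilde\phi(\tau,\alpha,\beta)=e(Q(\alpha)\tau)\,\phi(\tau,\alpha\tau+\beta)
$$
is $L$-periodic in $\alpha$ and $\beta$.

Let $\vartheta$ be the odd Jacobi theta function. Then $\varphi=\vartheta^2/\eta^6$ has weight $-2$ and index $1$, and vanishes exactly on $\mathbb Z\tau+\mathbb Z$. For a subspace $U\subseteq V$, a *$U$-denominator* is a finite product
$$
\delta=\prod_j\varphi(\tau,\nu_j(z)),\qquad 0\ne\nu_j\in\operatorname{Hom}(L,\mathbb Z),\quad \nu_j(U)=0.
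$$
Its index is $Q_\delta=\sum\nu_j^2$. For $U=0$ we simply say denominator.

An elliptic function has *non-moving singularities of quotient type* if it is real-analytic off the zeros of a denominator, and near every point is a quotient of real-analytic functions. Its growth condition is that, for each $(\alpha,\beta)$ off the zeros of some denominator, there is an $a$ with
$$
\phi(\tau,\alpha\tau+\beta)=O(e^{ay})\qquad(y\ge1,\ |\operatorname{Re}\tau|\le1).\tag{1.2}
$$
We call an everywhere real-analytic function *moderate* if each of its derivatives satisfies such a bound uniformly for bounded $\operatorname{Re}\tau,\alpha,\beta$. Let $\mathcal A(U)$ be the space of elliptic functions $\phi$ such that $\delta\phi$ is moderate for some $U$-denominator $\delta$.

If $I$ is admissible, $Q$ is positive definite on $(U_I\cap W_I^\perp)/\operatorname{rad}U_I$. Hence every $U_I$-denominator divides a $U_I$-denominator $\delta$ for which $Q+Q_\delta$ is positive definite on $W_I^\perp/\operatorname{rad}U_I$. We call such a $\delta$ *ample*. Then $L^\delta=L/(L\cap\operatorname{rad}U_I)$, with the form $Q+Q_\delta$, is non-degenerate. It has $W_I$ as a maximal negative definite subspace, with unchanged orthogonal complement.

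**§1.3 Differential operators.** For $x\in V$, we use the covariant operators
$$
\mathrm L_x=-iy\,\partial_{\bar z}(x),\qquad \mathrm R_x=i\partial_z(x)-2\pi\langle v,x\rangle/y,\qquad \mathrm L^{\mathrm J}=-2iy\big(y\partial_{\bar\tau}+\partial_{\bar z}(v)\big).
$$
They change the weight by $-1$, $1$, and $-2$. Their only non-zero commutators are
$$
[\mathrm L_x,\mathrm R_{x'}]=-\pi\langle x,x'\rangle,\qquad[\mathrm L^{\mathrm J},\mathrm R_x]=-\mathrm L_x .
$$
Consequently
$$
\Xi=\mathrm L^{\mathrm J}-\frac1{2\pi}\sum_{b\in B}\mathrm L_b\mathrm L_{b^*}
$$
commutes with all $\mathrm L_x$, and with $\mathrm R_w$ for $w\in W$. The sum depends only on $W$. If $I\subseteq B$ is a frame, the operators $\Xi$ for $I$ and for $B$ agree on functions annihilated by $\mathrm L_x$ for all $x\in W_I^\perp$.

Multiplication by a meromorphic function commutes with $\mathrm L_x$ and $\Xi$. For $x\in U$, the operator $\mathrm R_x$ commutes with multiplication by a $U$-denominator $\delta$, and it is the same for $Q$ and $Q+Q_\delta$.

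**§1.4 Siegel theta series.** Let $M$ be a non-degenerate even lattice of rank $m$, and $Y$ a maximal negative definite subspace of dimension $d$. Fourier expansion in $\beta$,
$$
\widetilde g=\sum_{\gamma\in M^\vee/M}\ \sum_{r\in\gamma}g_\gamma(\tau,r+\alpha)\,e(\langle r,\beta\rangle),\tag{1.3}
$$
identifies smooth elliptic functions $g$, for each $\tau$, with tuples of Schwartz functions $g_\gamma$. Set $G(X)=e\big(\tau Q(X-X_Y)+\bar\tau Q(X_Y)\big)$. On the $g_\gamma$ we have
$$
\mathrm L_x=\tfrac12\,G\,\partial_x\,G^{-1}\quad(x\in Y^\perp),\qquad \mathrm R_w=\tfrac1{2y}\,G\,\partial_w\,G^{-1}\quad(w\in Y).\tag{1.4}
$$
So the smooth elliptic functions annihilated by these operators are exactly the sums $\sum h_\gamma(\tau)\Theta^Y_{M,\gamma}$, where
$$
\widetilde\Theta^Y_{M,\gamma}=y^{d/2}\sum_{r\in\gamma}G(r+\alpha)\,e(\langle r,\beta\rangle).
$$
The vector $\Theta^Y_M$ is moderate, of weight $m/2-d$ and type $\rho_M$ [Bor98, Theorem 4.1]. Termwise differentiation shows that it is annihilated by the operator $\Xi$ of $Y$. For $\lambda,\mu\in M^\vee$ it satisfies
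$$
\Theta_\gamma|[\lambda,0]=\Theta_{\gamma+\lambda},\qquad\Theta_\gamma|[0,\mu]=e(\langle\gamma,\mu\rangle)\,\Theta_\gamma.\tag{1.5}
$$

# 2 H-harmonic Maaß-Jacobi forms

**Definition 2.1.** For a frame $B$, let $\mathcal H^B$ be the space of elliptic functions with non-moving singularities of quotient type that satisfy (0.1). For $k\in\mathbb Z$, let $\mathcal M\mathbb J^{\mathrm H[B]}_{k,L}$ be the subspace of those that are modular of weight $k$, satisfy (1.2), and are annihilated by $\Xi$.

*Remark 2.2.* In [WR15, §2.1] this subspace is written as a kernel of $\mathrm L^{\mathrm J}$. The operator that annihilates $\widehat\mu$ is $\Xi$, which in rank one is the operator $\xi_{k,m}$ of [BRR15] up to a power of $y$. We read the definition accordingly. For degenerate $L$, our forms are meromorphic along the radical.

The *shadows* of $\phi\in\mathcal H^B$ are the functions $\phi_I=\big(\prod_{b\in I}\mathrm L_{b^*}\big)\phi$ for $I\subseteq B$. By (1.1) and the commutation relations,
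$$
\mathrm R_w\phi_I=0\quad(w\in W_I),\qquad \mathrm L_x\phi_I=\sum_{b\notin I}\langle x,b\rangle\,\phi_{I\cup\{b\}}\quad(x\in W_I^\perp).\tag{2.1}
$$
If $I$ is itself a frame, its dual basis consists of the projections of the $b^*$, $b\in I$, to $W_I$. Hence $\mathcal H^I$ is the subspace of $\mathcal H^B$ on which $\phi_{\{b\}}=0$ for all $b\notin I$, and on it both frames give the same shadows.

**§2.1 Singularities.** The equations (0.1) alone determine the shape of the singularities.

**Proposition 2.3.** *For $\phi\in\mathcal H^B$ and $I\subseteq B$, there is a $U_I$-denominator $\delta$ such that $\delta\phi_I$ is real-analytic.*

*Proof.* Near a given point, replace $\bar\tau,\bar z$ by independent variables $\tau',z'$. Then $\phi$ becomes meromorphic on a polydisc, and the first equation in (2.1) reads
$$
\phi_I=e^{-\pi Q(z-z')/y}\,\psi_I,\qquad\partial_z(w)\psi_I=0\quad(w\in W_I).\tag{2.2}
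$$
We claim that each component $Z$ of the polar divisor of $\phi$ is tangent to every $\partial_{z'}(x)$. If it is not, then $Z$ is a pole of $\mathrm L_x\phi$. This settles $x\in W^\perp$.

Suppose that tangency fails for $x=b^*$. Then $Z$ is tangent to $\partial_z(b)$, by (2.2). Restrict to the plane $(z+sb,\,z'+tb^*)$ through a general point of $Z$. There $\phi$ has poles only along $t=0$, and
$$
\phi_{\{b\}}=A(s)\,e^{\pi st/y}\,\psi(t),
$$
where $A$ has no zeros and $\psi$ has a pole at $0$. The residue at $t=0$ is $A(s)$ times a non-zero polynomial in $s$. But $\phi_{\{b\}}$ is a $t$-derivative, so its residue vanishes. This proves the claim.

The polar divisor thus has an equation $h(\tau,\tau',z)=0$. Let $\delta$ be a denominator off whose zeros $\phi$ is real-analytic. Then $h(\tau,\bar\tau,z)=0$ implies $\delta(\tau,z)=0$. In particular, we can take $h$ to be a Weierstrass polynomial, of degree $n$ say, in one coordinate of $z$. The remainder of $\delta^n$ modulo $h$ vanishes for $\tau'=\bar\tau$, hence identically. So $\delta^n\phi$ is real-analytic near our point.

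The pole order is constant along each component of $\delta=0$, and there are finitely many components up to translation. Therefore one $n$ works everywhere, and $\delta^n\phi_I$ is real-analytic too. By (2.2), only the factors with $\nu_j(W_I)=0$ are needed for $\phi_I$. Since $\nu_j$ is rational, this means $\nu_j(U_I)=0$. ∎

**§2.2 Fourier expansions.** Fix $\phi\in\mathcal H^B$ and a denominator for it whose $\nu_j$ span the dual space of $V$. Let $\Omega\subset V$ be the complement of the walls $\nu_j(\alpha)\in\mathbb Z$. Its components, the *chambers*, are bounded and convex, and finite in number modulo $L$.

Fix $\tau$ and $r\in\operatorname{Hom}(L,\mathbb Z)$, and put
$$
F_I(\alpha)=\int_{V/L}\phi_I(\tau,z)\,e(-r(z))\,d\beta,\qquad P(\alpha)=2\pi y\big(Q(\alpha)+r(\alpha)\big).
$$
For $w\in W_I$ and $x\in W_I^\perp$ we then have
$$
\partial_wF_I=2(\partial_wP)F_I,\qquad\partial_xF_I=2\sum_{b\notin I}\langle x,b\rangle F_{I\cup\{b\}},\qquad|F_I|\le e^{P}\sup_\beta|\widetilde\phi_I|.\tag{2.3}
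$$

**Proposition 2.4.** *If $I$ is maximal with $\phi_I\neq0$, then $I$ is tight and $\operatorname{rad}U_I\subseteq\operatorname{rad}V$.*

*Proof.* Choose $\tau$ and $r$ so that $F_I(\alpha)\ne0$ on an open subset of $\Omega$. The function $e^{-P}F_I$ is bounded on $\alpha+U_I$, by Proposition 2.3 and compactness of $U_I/(L\cap U_I)$.

Along $w\in W_I$, the function $F_I$ is proportional to $e^{2P}$, so $P(\alpha+tw)$ is bounded above. Hence either $Q(w)<0$, or $Q(w)=0$ and $\langle\alpha,w\rangle+r(w)=0$ on an open set. In the latter case $w\in W\cap\operatorname{rad}V=0$.

Along $x\in U_I\cap W_I^\perp$, the function $F_I$ is constant, so $P(\alpha+tx)$ is bounded below. In the same way, $Q(x)>0$ or $x\in\operatorname{rad}V$. ∎

Now let $B$ be negative. Give $W$ the Euclidean product $(x,x')=-2y\langle x,x'\rangle$. Define $\xi=\xi(\alpha)\in W$ by $\langle\xi,w\rangle=\langle\alpha,w\rangle+r(w)$ for $w\in W$, and let $\xi_I$ be its projection to $W_I$. For $I\subseteq J$, consider the generalized error functions of [ABMP18; Naz18],
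$$
E_{J/I}=\int_{W\cap W_I^\perp}e^{-\pi|\xi-\xi_I-\xi'|^2}\prod_{b\in J\setminus I}\operatorname{sgn}(b,\xi')\,d\xi',\qquad E_J=E_{J/\emptyset}.
$$
Note that $E_{I/I}=1$. Differentiating the signs gives
$$
\Big(\prod_{b\in I}\tfrac12\partial_{b^*}\Big)E_J=C_I\,e^{-\pi|\xi_I|^2}E_{J/I}\qquad(I\subseteq J),
$$
where $C_I$ is a non-zero multiple of $y^{\#I/2}$. The left side vanishes if $I\not\subseteq J$. By triangularity, the $E_{J/I}$ with fixed $I$ are linearly independent on every open set.

The differential equations in (2.3) prescribe all first derivatives of the vector $(F_I)_I$. They therefore have at most $2^{\#B}$ independent solutions on a chamber, and the $E_J$ supply that many. So there are locally constant functions $f_J$ on $\Omega$ with
$$
u_I:=C_I^{-1}e^{\pi|\xi_I|^2}F_I=\sum_{J\supseteq I}f_J\,E_{J/I}\qquad(I\subseteq B).\tag{2.4}
$$
Suppose that $\delta\phi_I$ is real-analytic for a $U$-denominator $\delta$. Then so is $\delta\phi_J$ for all $J\supseteq I$. By (2.4), the corresponding $f_J$ jump only along the walls of $\delta$, so they are invariant under translation by $U$. In particular, $f_I$ and $u_I$ are $W_I$-invariant.

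**§2.3 A vanishing theorem.** Proposition 2.4 concerns the deepest shadows only. The next result constrains all of them.

**Theorem 2.5.** *Let $B$ be negative, $\phi\in\mathcal H^B$, and $I\subseteq B$. Suppose that $c\in W_I^\perp$ satisfies $Q(c)<0$, and that $\delta\phi_I$ is real-analytic for some $\mathbb Rc$-denominator $\delta$. Then $\phi_I=0$.*

*Proof.* We fix $\tau$ and $r$, and show that $u_I=0$.

*Step 1: decay.* Choose finitely many $L$-orbits in $\Omega$ that together meet every chamber. On them $F_J=O(e^P)$. The linear system in (2.3) has coefficients $O(1+|\alpha|)$. Gronwall's inequality therefore gives
$$
|u_J(\alpha)|\le e^{P(\alpha)+\pi|\xi_J|^2+C(1+|\alpha|)}\qquad(\alpha\in\Omega).\tag{2.5}
$$
On a coset of $W$ we have $P=-\frac\pi2|\xi|^2+\text{const}$. Since $u_J$ is $W_J$-invariant, we may evaluate it at a point with $|\xi_J|\le1$. We conclude:

$(\ast)$ On each coset of $W$, the function $u_J$ is bounded, and it tends to $0$ as $|\xi-\xi_J|\to\infty$.

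*Step 2: a linear relation.* Let $B_0=B\cap c^\perp$, which contains $I$. Put $\epsilon_b=\operatorname{sgn}(b,c_W)$ for $b\notin B_0$, and $\epsilon_b=1$ for $b\in B_0$.

Consider the line $\alpha+tc$ as $t\to+\infty$. Along it $\xi_I$ is constant, so $u_I\to0$ by (2.5). The $f_J$ with $J\supseteq I$ are constant along it, and $E_{J/I}$ tends to $E_{(J\cap B_0)/I}(\alpha)\prod_{b\in J\setminus I}\epsilon_b$. Insert this in (2.4). By linear independence, the coefficient of each $E_{K/I}$ with $I\subseteq K\subseteq B_0$ vanishes. Adding these coefficients gives
$$
\sum_{J\supseteq I}f_J\prod_{b\in J\setminus I}\epsilon_b=0\quad\text{on }\Omega.\tag{2.6}
$$

*Step 3: a change of basis.* Write $\xi_J=\sum_{b\in J}t^J_b\,b$, and let $s_b^J=\operatorname{sgn}t^J_b$. Define functions $g_J$ on $\Omega$ recursively by
$$
f_K=\sum_{J\supseteq K}g_J\prod_{b\in J\setminus K}(-s^J_b).
$$
By descending induction, $g_K$ is $W_K$-invariant. Equation (2.4) becomes $u_K=\sum_{J\supseteq K}g_JN_{J/K}$, where
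$$
N_{J/K}=\int_{W_J\cap W_K^\perp}e^{-\pi|\xi_J-\xi_K-\xi'|^2}\prod_{b\in J\setminus K}\big(\operatorname{sgn}(b,\xi')-s_b^J\big)\,d\xi'
$$
are the complementary error functions of [ABMP18; Naz18]. Where the integrand is non-zero, we have
$$
(\xi_J-\xi_K,\xi')=\sum_{b\in J\setminus K}t_b^J\,(b,\xi')\le0.
$$
Hence $|N_{J/K}|\le2^{\#J}e^{-\pi|\xi_J-\xi_K|^2}$. Also $N_{K/K}=1$ and $|\xi-\xi_K|^2=|\xi-\xi_J|^2+|\xi_J-\xi_K|^2$. Descending induction now shows that $(\ast)$ holds for every $g_J$ in place of $u_J$.

*Step 4: conclusion.* Relation (2.6) reads
$$
\sum_{J\supseteq I}g_J\prod_{b\in J\setminus I}(\epsilon_b-s_b^J)=0.
$$
Suppose that $J\supseteq I$ is maximal with $g_J\neq0$, and choose $\alpha\in\Omega$ with $g_J(\alpha)\ne0$. Evaluate the relation at $\alpha-t\sum_{b\in J}\epsilon_bb$, and let $t\to+\infty$ avoiding the walls. The term for $J$ eventually equals $\pm2^{\#(J\setminus I)}g_J(\alpha)$. Terms for larger sets vanish. Terms for sets not containing $J$ tend to $0$ by $(\ast)$. This is a contradiction. So $g_J=0$ for all $J\supseteq I$, and $u_I=0$. ∎

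**Corollary 2.6.** *Let $B$ be negative, orthogonal, or rational, and let $\phi\in\mathcal H^B$. If $I$ is maximal with $\phi_I\ne0$, then $I$ is admissible.*

*Proof.* By Proposition 2.4, it remains to show that each $J\subseteq I$ is tight. If $B$ is rational, then $U_J=W_J$. If $B$ is negative, then $\phi_J\ne0$, so Proposition 2.3 and Theorem 2.5 show that $U_J\cap W_J^\perp$ contains no negative vector. If $B$ is orthogonal, Proposition 2.4 gives $\phi_{\{b\}}=0$ for every positive $b\in B$, and we are in the negative case. ∎

# 3 Generalized $\widehat\mu$-functions

In this section $M$ is a non-degenerate even lattice of rank $m$, and $V=M\otimes\mathbb R$.

**Theorem 3.1.** *For a basis $B$ of a maximal negative definite subspace $W\subseteq V$, the following are equivalent.*

(i) *$B$ is admissible.*

(ii) *Some $\phi\in\mathcal H^B$ has $\phi_B\ne0$.*

(iii) *There is a vector $\widehat\mu=(\widehat\mu_\gamma)_{\gamma\in M^\vee/M}$ with entries in $\mathcal H^B\cap\mathcal A(0)$, of weight $m/2$ and type $\rho_M$, which obeys the laws (1.5) and satisfies*
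$$
\Xi\widehat\mu=0,\qquad\widehat\mu_B=\Theta^W_M .
$$

The proof rests on three lemmas. The first follows the argument of [BF04, Theorem 3.7].

**Lemma 3.2.** *Let $\kappa\in\frac12\mathbb Z$, and let $\rho$ be a finite dimensional representation of $\mathrm{Mp}_2(\mathbb Z)$ with $\rho(T)$ of finite order. Every moderate function $f$ on $\mathbb H$ of weight $\kappa-2$ and type $\rho$ equals $-2iy^2\partial_{\bar\tau}h$ for a moderate $h$ of weight $\kappa$ and type $\rho$.*

*Proof.* Divide by $\eta^{2\kappa}$ and restrict to the vectors fixed by the center. We may then assume that $\kappa=0$ and that $\rho$ factors through $\mathrm{PSL}_2(\mathbb Z)$. Let $N\ge3$ be a multiple of the order of $\rho(T)$. The flat bundle of $\rho$ extends to the compact curve $X(N)$.

Twist it by a large multiple of the cusps. Then its first cohomology vanishes, and $\frac i2y^{-2}f\,d\bar\tau$ is a $C^1$ form with values in it. So this form has a continuous $\overline\partial$-primitive. Its average $h$ over $\mathrm{SL}_2(\mathbb Z/N)$ is modular and $O(e^{ay})$. Interior regularity for $\partial_{\bar\tau}$ shows that $h$ is moderate. ∎

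**Lemma 3.3.** *In the setting of §1.4, let $\omega(x)$ be moderate elliptic functions that depend linearly on $x\in Y^\perp$. Assume that $\mathrm L_x\omega(x')=\mathrm L_{x'}\omega(x)$, and that $\mathrm R_w\omega(x)=0$ for $w\in Y$. Then there is a unique smooth elliptic $g$ with*
$$
\mathrm L_xg=\omega(x)\quad(x\in Y^\perp),\qquad\mathrm R_wg=0\quad(w\in Y),
$$
*such that $\widetilde g$ is orthogonal on $(V/M)^2$ to all $\widetilde\Theta^Y_{M,\gamma}$, for every $\tau$. This $g$ is moderate.*

*Proof.* Uniqueness follows from §1.4. Using (1.3), define a $1$-form on $V$, for each $\gamma$, by $\varpi_X(x)=2\,\omega(x-x_Y)_\gamma(X)$. By (1.4), the hypotheses say that $G^{-1}\varpi$ is closed, and we must solve $d(G^{-1}g_\gamma)=G^{-1}\varpi$. The Poincaré lemma gives the solution
$$
g_\gamma(X)=\int_0^1G\big(\sqrt{1-t^2}\,X\big)\,\varpi_{tX}(X)\,dt .
$$
The first factor decays rapidly in $X$ for $t\le\frac12$, and the second does so for $t\ge\frac12$. Thus $g_\gamma$ and its derivatives in $\tau,\bar\tau$ are Schwartz functions, with each seminorm $O(e^{ay})$ for some $a$.

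Since $(V/M)^2$ is compact, $\widetilde\omega$ extends holomorphically, locally on $\mathbb H$, to independent values of $\tau$ and $\bar\tau$. The formula extends $\widetilde g$ in the same way. The extension solves an elliptic system with analytic data, namely our equations together with the Cauchy–Riemann equations in these two variables. Hence $g$ is real-analytic.

Finally, subtract from $g_\gamma$ its $L^2$-projection to $\mathbb CG$. This preserves all the above properties and achieves orthogonality. ∎

**Lemma 3.4.** *If $U$ is a rational subspace and $0\ne c\in M\cap\operatorname{rad}U$, then $\mathrm L_c$ is bijective on $\mathcal A(U)$. Injectivity requires no growth condition.*

*Proof.* Let $\phi\in\mathcal A(U)$ and $s=\langle c,z\rangle$. For general $z$, the function $t\mapsto\phi(\tau,z+tc)$ is smooth on $\mathbb C$, has period $1$, and is multiplied by $e(-s)$ under $t\mapsto t+\tau$. If it is holomorphic and $s\notin\mathbb Z\tau+\mathbb Z$, it vanishes. This proves injectivity.

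Kronecker's function
$$
\mathcal K(t,s)=\frac{\vartheta'(0)\,\vartheta(t+s)}{\vartheta(t)\,\vartheta(s)}
$$
has the same multipliers in $t$, is symmetric in $t$ and $s$, and has residue $1$ at $t=0$. So
$$
\psi(\tau,z)=\frac i\pi\int_{[-\frac12,\frac12]^2}\mathcal K(t,s)\,\phi(\tau,z-tc)\,dt_1\,dt_2,\qquad t=t_1\tau+t_2,
$$
is elliptic, and $\mathrm L_c\psi=\phi$ by the Cauchy–Pompeiu formula.

Let $\delta$ be a $U$-denominator with $\delta\phi$ moderate. After multiplication by $\delta\cdot\varphi(\tau,s)$, the integrand is $1/t$ times a function that is moderate uniformly in $t_1,t_2$. The factor $1/t$ is holomorphic in $\tau$ and uniformly integrable. As $\delta\cdot\varphi(\tau,s)$ is a $U$-denominator, we get $\psi\in\mathcal A(U)$. ∎

*Proof of Theorem 3.1.* Clearly (iii) implies (ii), and (ii) implies (i) by Corollary 2.6. Assume (i). By descending induction on $I\subseteq B$, we construct vectors $\phi_I$ with entries in $\mathcal A(U_I)$, of weight $m/2-\#I$ and type $\rho_M$, that satisfy (2.1) and $\Xi\phi_I=0$. We start with $\phi_B=\Theta_M^W$.

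Suppose that $\phi_J$ is constructed for all $J\supsetneq I$. For $x\in W_I^\perp$, put
$$
\omega(x)=\sum_{b\notin I}\langle x,b\rangle\,\phi_{I\cup\{b\}}.
$$
Its entries lie in $\mathcal A(U_I)$. It is annihilated by $\Xi$, and by $\mathrm R_w$ for $w\in W_I$. We check $\mathrm L_x\omega(x')=\mathrm L_{x'}\omega(x)$ using (1.1). Both sides vanish if $x\in W^\perp$. For $x=b^*$ and $x'=b'^*$ with $b\ne b'$, both equal $\phi_{I\cup\{b,b'\}}$.

*Case 1: $U_I$ is degenerate.* Choose $0\ne c\in M\cap\operatorname{rad}U_I$, and set $\phi_I=\mathrm L_c^{-1}\omega(c)$ by Lemma 3.4. The operator $\mathrm L_c$ is covariant and commutes with $\Xi$, with all $\mathrm L_x$, and with $\mathrm R_w$ for $w\in W_I$. Each required identity therefore holds after applying $\mathrm L_c$, and so it holds by injectivity.

*Case 2: $U_I$ is non-degenerate.* Then $I$ is admissible. Choose an ample $U_I$-denominator $\delta$ such that $\delta\omega$ is moderate. Apply Lemma 3.3 to $\delta\omega$, with the lattice $M^\delta$ and $Y=W_I$. The slash action preserves the equations and the orthogonality condition, so the solution $g$ is modular by uniqueness.

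The function $\Xi g$ solves the homogeneous equations. Hence $\Xi g=\sum_\gamma f_\gamma(\tau)\Theta^{W_I}_{M^\delta,\gamma}$, where $f$ is moderate and modular of type $\rho_M\otimes\rho_{M^\delta}^\vee$. Take $h$ from Lemma 3.2. Then
$$
\phi_I=\delta^{-1}\Big(g-\sum_\gamma h_\gamma\,\Theta^{W_I}_{M^\delta,\gamma}\Big)
$$
has all the required properties.

The vector $\phi_\emptyset$ now satisfies (iii), except perhaps for (1.5). Those laws express invariance under an action of the finite group $(M^\vee/M)^2$ on vector valued elliptic functions. This action fixes $\Theta^W_M$, commutes with our operators, and is normalized by $\mathrm{Mp}_2(\mathbb Z)$. It preserves $\mathcal A(0)$, since a rational translate of a denominator divides another denominator with moderate quotient. We let $\widehat\mu$ be the average of $\phi_\emptyset$. ∎

*Example 3.5.* Let $L$ be non-degenerate. If $U$ has $n$ negative squares, then maximal negative semi-definite subspaces of $U^\perp$ have dimension $l_--n$. So a subset $I$ of a negative frame is tight if and only if it is orthogonal to a rational negative semi-definite subspace of dimension $l_--\#I$. This yields the three criteria stated in the introduction. It has two further consequences.

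(1) If $l_-\ge2$ and no $b\in B$ lies in a rational hyperplane, then only the empty set is admissible.

(2) Every maximal negative definite subspace $W$ has an admissible basis. Choose lattice vectors $c_1,\dots,c_{l_-}$ that span a negative definite space of dimension $l_-$, and take the basis of $W$ dual to them. Thus every Siegel theta series is the deepest shadow of a $\widehat\mu$-function.

# 4 Theta-like decompositions

**§4.1 The decomposition.** Let $L$ again be arbitrary. For admissible $I$, the set $p_II$ is an admissible frame for $M_I$. Fix a function $\widehat\mu^I$ as in Theorem 3.1(iii), and let $\Theta^I$ be the corresponding theta series. For $I=\emptyset$ both equal $1$.

Let $\mathcal M_I$ be the space of tuples $(\psi_\gamma)_{\gamma\in M_I^\vee/M_I}$ of functions on $\mathbb H\times(L_I\otimes\mathbb C)$ with the following two properties. First, $\delta\psi$ is real-analytic, and holomorphic in $z$, for some $U_I$-denominator $\delta$. Second, for the slash action of index $L_I$ and all $\lambda,\mu\in L$,
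$$
\psi_\gamma|[\lambda,0]=\psi_{\gamma+p_I\lambda},\qquad\psi_\gamma|[0,\mu]=e(-\langle\gamma,p_I\mu\rangle)\,\psi_\gamma.\tag{4.1}
$$
These laws record how $M_I$ and $L_I$ are glued in $L$. Let $\mathcal M\mathrm J_{\kappa,L_I}(\rho_I^\vee)$ be the subspace of tuples that are meromorphic, have weight $\kappa$ and type $\rho_I^\vee$, and satisfy (1.2). We write
$$
\langle\widehat\mu^I,\psi\rangle=\sum_\gamma\widehat\mu^I_\gamma(\tau,p_Iz)\,\psi_\gamma(\tau,z),
$$
and define $\langle\Theta^I,\psi\rangle$ in the same way.

**Theorem 4.1.** *Let $L$ be any even lattice, and let $B$ be a frame that is orthogonal, negative, or rational. Every $\phi\in\mathcal H^B$ has a unique expression*
$$
\phi=\sum_{I\subseteq B\text{ admissible}}\langle\widehat\mu^I,\psi_I\rangle,\qquad\psi_I\in\mathcal M_I,
$$
*and every such sum lies in $\mathcal H^B$. We have $\phi\in\mathcal M\mathbb J^{\mathrm H[B]}_{k,L}$ if and only if $\psi_I\in\mathcal M\mathrm J_{k-m_I/2,L_I}(\rho_I^\vee)$ for all $I$. The latter space is non-zero if $k\equiv\#I\pmod2$.*

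We first describe the deepest shadows, extending [WR15, Proposition 1.7].

**Lemma 4.2.** *Let $I$ be admissible. Let $\Psi$ be elliptic, with $\delta\Psi$ real-analytic for an ample $U_I$-denominator $\delta$. Suppose that $\mathrm R_w\Psi=0$ for $w\in W_I$ and $\mathrm L_x\Psi=0$ for $x\in W_I^\perp$. Then*
$$
\Psi=\langle\Theta^I,\psi\rangle=\delta^{-1}\sum_\gamma h_\gamma(\tau)\,\Theta^{W_I}_{L^\delta,\gamma}
$$
*for unique $\psi\in\mathcal M_I$ and unique $h_\gamma$. If $\delta\Psi$ is moderate, so is $\delta\psi$.*

*Proof.* For $c\in L\cap\operatorname{rad}U_I$, the function $t\mapsto(\delta\Psi)(\tau,z+tc)$ is entire and doubly periodic, hence constant. We may therefore assume that $U_I$ is non-degenerate. The second expression is then §1.4 for $L^\delta$.

For the first, apply §1.4 to $M_I$, treating the component of $z$ in $U_I^\perp\otimes\mathbb C$ as a parameter. Each $\delta\psi_\gamma$ is a Fourier coefficient of $\delta\Psi$ along $U_I$, divided by $y^{\#I/2}G(r)$ for some $r\in\gamma$. So it is real-analytic, holomorphic in $z$, and moderate if $\delta\Psi$ is. By (1.5), ellipticity of $\Psi$ is equivalent to (4.1). ∎

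*Proof of Theorem 4.1.* A tuple $\psi\in\mathcal M_I$ is meromorphic in $z$ and constant along $W_I$. Together with (1.5) and (4.1), this shows that $\langle\widehat\mu^I,\psi\rangle\in\mathcal H^I\subseteq\mathcal H^B$. Its shadow for $I$ is $\langle\Theta^I,\psi\rangle$, and its shadow for $J$ vanishes unless $J\subseteq I$. Uniqueness follows by considering a maximal $I$ with $\psi_I\ne0$. This argument works for each fixed $\tau$.

For existence, let $I$ be maximal with $\phi_I\ne0$. It is admissible by Corollary 2.6. Proposition 2.3 and Lemma 4.2 give $\phi_I=\langle\Theta^I,\psi_I\rangle$. Then $\phi-\langle\widehat\mu^I,\psi_I\rangle$ has fewer non-zero shadows than $\phi$, and we conclude by induction.

By uniqueness, $\phi$ is modular if and only if all $\psi_I$ are. Since
$$
\Xi\langle\widehat\mu^I,\psi\rangle=-2iy^2\langle\widehat\mu^I,\partial_{\bar\tau}\psi\rangle,
$$
we also have $\Xi\phi=0$ if and only if all $\psi_I$ are meromorphic.

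It remains to compare growth conditions. For each $I$, choose an ample $\delta$ with $\delta\psi_I$ real-analytic. Let $\Phi_j$ run through the functions $\langle\widehat\mu^I,\psi\rangle$ for which $\langle\Theta^I,\psi\rangle=\Theta^{W_I}_{L^\delta,\gamma}/\delta$, as $I$ and $\gamma$ vary. By Lemma 4.2,
$$
\phi=\sum_{j=1}^n h_j(\tau)\,\Phi_j.\tag{4.2}
$$
The $\Phi_j$ lie in $\mathcal A(0)$, are periodic in $\tau$, are annihilated by $\Xi$, and are linearly independent for each fixed $\tau$. If all $h_j$ are $O(e^{ay})$, then the $\psi_I$ satisfy (1.2), which in turn implies (1.2) for $\phi$.

Conversely, assume (1.2) for $\phi$. By induction, it suffices to bound the coefficients in $\delta\phi_I=\sum h_\gamma\Theta^{W_I}_{L^\delta,\gamma}$ for a maximal $I$. We pass to $V/\operatorname{rad}U_I$ by averaging over a small open subset of $(\operatorname{rad}U_I)^2$ in what follows. By Baire's theorem, (1.2) holds uniformly on some bounded open set $O_1\times O_2$ of pairs $(\alpha,\beta)$.

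Choose representatives $r_\gamma\in\gamma$. Choose a finite set $S\subset(L^\delta)^\vee$ containing them, so large that
$$
\sum_{r\notin S}|G(r+\alpha)|=o\big(|G(r_\gamma+\alpha)|\big)\qquad(y\to\infty)
$$
for all $\gamma$, uniformly on $O_1$. Choose $\chi\in C_c^\infty(O_1)$ of integral $1$. Since exponentials are linearly independent on open sets, there are $\chi_\gamma\in C_c^\infty(O_2)$ whose integral against $e(\langle r,\beta\rangle)$ is $1$ for $r=r_\gamma$ and $0$ for all other $r\in S$.

Integrate $\widetilde{\delta\phi_I}$ against $\chi(\alpha)\chi_\gamma(\beta)/G(r_\gamma+\alpha)$. The result is
$$
y^{\#I/2}\big(h_\gamma+o(\max_{\gamma'}|h_{\gamma'}|)\big).
$$
On the other hand, $\delta\phi_I=\prod_{b\in I}\mathrm L_{b^*}(\delta\phi)$, so integration by parts bounds the result by $O(e^{ay})$. Hence $h_\gamma=O(e^{ay})$ for all $\gamma$.

Finally, let $k\equiv\#I\pmod2$. For $\delta^{-1}\sum h_\gamma\Theta^{W_I}_{L^\delta,\gamma}$ to have weight $k-\#I$, the center of $\mathrm{Mp}_2(\mathbb Z)$ requires only $h_\gamma=h_{-\gamma}$. Non-zero weakly holomorphic forms $h$ of the required weight and type therefore exist, and they give non-zero $\psi_I$. ∎

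*Example 4.3.* Let $L=\mathbb Z^3$ with $Q=x_1x_3-x_2^2$. For irrational $t$, the vectors $b_1=(0,1,-2t)$ and $b_2=(1,-t,0)$ form an orthogonal negative frame $B$. Their rational hulls are the degenerate planes $x_1=0$ and $x_3=0$. So both singletons are tight but not admissible, while $B$ is admissible. Hence
$$
\mathcal M\mathbb J^{\mathrm H[B]}_{k,L}=\mathcal M\mathrm J_{k,L}\oplus\big\langle\widehat\mu^B,\mathrm M^!_{k-3/2}(\rho_L^\vee)\big\rangle .
$$
Since $L$ has signature $(1,2)$, it has no theta series of product type in the sense of [WR15, §3].

*Remark 4.4.* (1) By (4.2), every form in $\mathcal M\mathbb J^{\mathrm H[B]}_{k,L}$ lies in $\mathcal A(0)$. L'Hôpital's rule then gives (1.2) at every non-singular point, as required in [WR15].

(2) Some hypothesis on non-orthogonal frames is needed. In signature $(1,2)$, the normals to a very general geodesic triangle form a frame with no non-empty admissible subset. The completed theta series of that triangle [FK19] satisfies (0.1), but it is not meromorphic.

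**§4.2 The Casimir equation.** Let $L$ be non-degenerate and $B$ negative. By the proof of Corollary 2.6, this includes the orthogonal case. Put $\kappa=k-l/2$. For dual bases $e_i,e_i^*$ of $V$, the heat operator
$$
\mathbb L=\partial_\tau-\frac1{4\pi i}\sum_i\partial_z(e_i)\partial_z(e_i^*)
$$
is covariant in weight $l/2$. By (2.4), on a fixed chamber each $\phi\in\mathcal H^B$ has an expansion
$$
\phi=\sum_{r\in L^\vee}\sum_{J\subseteq B}f_{J,r}(\tau)\,E_J\,e\big(Q(r)\tau+\langle r,z\rangle\big).
$$
Its *coefficients* $f_{J,r}(\tau)$ determine $\phi(\tau,\cdot)$.

Here $E_J$ is a function of $X=\sqrt y\,(r+\alpha)$ alone. The sum of the equations (0.1) for it is Vignéras's equation $\sum_i\partial_{e_i}\partial_{e_i^*}E_J=4\pi\,\partial_XE_J$, where $\partial_X$ is the Euler operator. By the chain rule, $\Xi$ and $\mathbb L$ therefore act on the coefficients as $-2iy^2\partial_{\bar\tau}$ and $\partial_\tau$.

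Define $\mathcal M\mathbb J^{\Delta,\mathrm H[B]}_{k,L}$ as in Definition 2.1, replacing $\Xi\phi=0$ by $\mathbb L(y^{\kappa-2}\Xi\phi)=0$. This says that all coefficients are annihilated by the weight $\kappa$ Laplacian. For orthogonal $B$ it is the Casimir equation, by [WR15, Proposition 2.14]. Let $\mathcal T^B\subseteq\mathcal H^B$ be the space of functions with constant coefficients, that is, the indefinite theta series in $\mathcal H^B$. It is the joint kernel of $\Xi$ and $\mathbb L$, so $\mathrm{Mp}_2(\mathbb Z)$ acts on it in weight $l/2$.

**Theorem 4.5.** *The space $\mathcal M\mathbb J^{\Delta,\mathrm H[B]}_{k,L}$ consists of the functions*
$$
\phi_0+\sum_i h_i(\tau)\,\theta_i,\qquad\phi_0\in\mathcal M\mathbb J^{\mathrm H[B]}_{k,L},
$$
*where $(\theta_i)$ is a basis of a finite dimensional subrepresentation of $\mathcal T^B$, and $(h_i)$ is a harmonic weak Maaß form of weight $\kappa$ and dual type.*

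*If $L\otimes\mathbb Q$ has no totally isotropic subspace of dimension $l_-$, then $\mathcal T^B=0$, and (0.2) describes all of $\mathcal M\mathbb J^{\Delta,\mathrm H[B]}_{k,L}$.*

*Proof.* Given $\Phi_1,\dots,\Phi_n$ as in (4.2), let $A(\tau)$ be the matrix whose $j$-th column lists the coefficients of $\Phi_j$. It has rank $n$ everywhere. Its entries are holomorphic, periodic, and $O(e^{ay})$ by (2.4), hence meromorphic at $i\infty$. Applying Cramer's rule to (4.2) shows that every element of $\mathcal T^B$ satisfies (1.2). So the functions in the statement lie in $\mathcal M\mathbb J^{\Delta,\mathrm H[B]}_{k,L}$.

Conversely, let $\phi$ lie in this space, and write it as in (4.2). The coefficient vector $f(\tau)$ of $y^{\kappa-2}\Xi\phi$ is anti-holomorphic and lies in the column space of $A(\tau)$. The minors of size $n+1$ of $\big(A(\tau)\,|\,f(\sigma)\big)$ are holomorphic in $(\tau,\bar\sigma)$ and vanish for $\sigma=\tau$. They thus vanish identically. So each $f(\sigma)$ is the coefficient vector of an element of $\mathcal T^B$, and these elements span a space of dimension at most $n$. If $(\theta_i)$ is a basis of it, then
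$$
\Xi\phi=\sum_iy^{2-\kappa}\,\overline{g_i(\tau)}\,\theta_i
$$
with linearly independent holomorphic functions $g_i$.

The coefficients of $\phi$ are harmonic, periodic, and $O(e^{ay})$, hence moderate. So the $g_i$ are moderate. Comparing coefficients, modularity of $\Xi\phi$ means that the tensor $\sum y^{2-\kappa}\overline{g_i}\otimes\theta_i$ is invariant. Therefore the $\theta_i$ span a subrepresentation, on which $T$ has finite order, and $(y^{2-\kappa}\overline{g_i})$ has weight $\kappa-2$ and dual type. Lemma 3.2 provides a preimage $(h_i)$, which is harmonic. Then $\phi-\sum h_i\theta_i$ is annihilated by $\Xi$.

For the last assertion, suppose that $0\ne\theta\in\mathcal H^B$ and $\mathbb L\theta=0$. We find a rational totally isotropic subspace of dimension $l_-$ by induction on $l_-$. Let $l_-\ge1$. By Theorem 2.5 with $I=\emptyset$, the function $\theta$ has a pole. After a rational translation and passage to a sublattice of finite index, this pole lies along $t=\langle c,z\rangle=0$ with $c\in L$. Expand $\theta=\sum_{j\le n}a_jt^{-j}$ in the complexified variables of Proposition 2.3, with $n\geq1$ and $a_n\ne0$. The coefficient of $t^{-n-2}$ in $\mathbb L\theta$ shows that $Q(c)=0$.

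Choose a rational isotropic $c'$ with $\langle c,c'\rangle=1$. Write $z=tc'+sc+z''$, where $z''$ lies in the complexification of $V''=\{c,c'\}^\perp$. Then $\mathbb L=\mathbb L''-\frac1{2\pi i}\partial_s\partial_t$, and so
$$
\partial_sa_n=0,\qquad 2\pi i\,\mathbb L''a_n=-(n-1)\,\partial_sa_{n-1}.
$$
Let $B'=B\cap c^\perp$. For $b\notin B'$, the shadow $\theta_{\{b\}}$ has no pole along $t=0$. By (2.1), we thus have $\mathrm L_xa_j=0$ for $j\ge1$ and $x\perp B'$. Some such $x$ is not orthogonal to $c$, so $a_n$ remains non-zero when we set $\bar t=0$. Taking $x=c$ shows that $a_n$ is independent of $s$ and $\bar s$. It also shows that $(n-1)a_{n-1}$ is holomorphic in $s$, with constant derivative. Being periodic, this function is constant in $s$, and therefore $\mathbb L''a_n=0$.

For $b\in B'$, the operator $\mathrm R_b$ is tangent to $t=0$, so $a_n$ inherits the equations (0.1). Thus $a_n$ is a non-zero H-harmonic function for $L\cap V''$ and the projection of $B'$, annihilated by $\mathbb L''$. Since $V''$ has $l_--1$ negative squares, induction gives a rational totally isotropic subspace of that dimension in $V''$. Adjoining $c$ completes the proof. ∎

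# References

[ABMP18] S. Alexandrov, S. Banerjee, J. Manschot, and B. Pioline. "Indefinite theta series and generalized error functions". *Selecta Math.* 24 (2018).

[BF04] J. H. Bruinier and J. Funke. "On two geometric theta lifts". *Duke Math. J.* 125 (2004).

[Bor98] R. E. Borcherds. "Automorphic forms with singularities on Grassmannians". *Invent. Math.* 132 (1998).

[BRR15] K. Bringmann, M. Raum, and O. K. Richter. "Harmonic Maass-Jacobi forms with singularities and a theta-like decomposition". *Trans. Amer. Math. Soc.* 367 (2015).

[CM25] A. Chattopadhyaya and J. Manschot. *Appell functions for general lattices.* arXiv:2510.10204. 2025.

[CM26] A. Chattopadhyaya and J. Manschot. *Iterated integrals for generalized Appell functions.* arXiv:2609.26438. 2026.

[CR16] C. H. Conley and M. Raum. "Harmonic Maaß-Jacobi forms of degree 1 with higher rank indices". *Int. J. Number Theory* 12 (2016).

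[FK19] J. Funke and S. Kudla. "On some incomplete theta integrals". *Compos. Math.* 155 (2019).

[Naz18] C. Nazaroglu. "$r$-tuple error functions and indefinite theta series of higher-depth". *Commun. Number Theory Phys.* 12 (2018).

[Pol01] A. Polishchuk. "M. P. Appell's function and vector bundles of rank 2 on elliptic curves". *Ramanujan J.* 5 (2001).

[WR15] M. Westerholt-Raum. "H-harmonic Maaß-Jacobi forms of degree 1". *Res. Math. Sci.* 2 (2015). arXiv:1207.5603.

[WR16] M. Westerholt-Raum. *Indefinite theta series on cones.* arXiv:1608.08874. 2016.

[Zwe02] S. Zwegers. "Mock Theta Functions". PhD thesis. Universiteit Utrecht, 2002.
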